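\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{globalthm}{Theorem \ref{thm:global}}
\newtheorem*{infthm}{Theorem \ref{thm:inf}}

\newcommand{\kk}{\mathfrak k}
\newcommand{\C}{\mathcal C}
\newcommand{\Lie}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\ul}[1]{\underline{\smash{#1}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Horizontal covariant derivatives are cochain maps]
{A short proof that horizontal covariant derivatives are cochain maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grad proved that the horizontal exterior covariant derivative of a
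multiplicative Ehresmann connection commutes with the differential of the
Bott--Shulman--Stasheff complex, and proved the same for an infinitesimal
connection and the Weil complex. We give short proofs of both statements, in all
degrees and without integrability or connectedness assumptions. For groupoids,
we differentiate the identity $\exp(\Ad_g\xi)=g\exp(\xi)g^{-1}$. For algebroids,
we show that the kernel of the horizontal projection is generated by the
components of the connection form. No VB-algebroids and no second model of the
Weil complex are needed.
\end{abstract}

\maketitle

\section{Introduction}

Multiplicative forms on a Lie groupoid $G$ are the $1$-cocycles of the
Bott--Shulman--Stasheff complex, and infinitesimal multiplicative (IM) forms on a
Lie algebroid $A$ are the $1$-cocycles of the Weil complex \cite{AC,CD}. With real
coefficients, the differential $\delta$ of either complex commutes with the de
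Rham differential. With coefficients in a representation, one has to choose a
linear connection $\nabla$, and $\dd^\nabla$ usually fails to commute with
$\delta$.

Grad \cite{Grad} showed how to repair this when the representation is a bundle of
ideals $\kk$. A multiplicative Ehresmann connection, in the sense of
\cite{LSX,FM}, supplies both a linear connection $\nabla$ on $\kk$ and a
projection $h^*$ onto horizontal cochains. The main result of \cite{Grad} has a
global and an infinitesimal part, which are Theorems 3.18 and 4.13 there.

\begin{globalthm}[Grad]
If $\omega$ is a multiplicative Ehresmann connection for a bundle of ideals $\kk$
of a Lie groupoid $G$, then $\D^\omega=h^*\dd^\nabla$ satisfies
$\delta\D^\omega=\D^\omega\delta$ on $\Omega^{p,q}(G;\kk)$ for all $p,q\ge0$.
\end{globalthm}

\begin{infthm}[Grad]
If $(\C,v)$ is an IM connection for a bundle of ideals $\kk$ of a Lie algebroid
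$A$, then $\D^{(\C,v)}=h^*\dd^\nabla$ satisfies
$\delta\D^{(\C,v)}=\D^{(\C,v)}\delta$ on $W^{p,q}(A;\kk)$ for all $p,q\ge0$.
\end{infthm}

These results underlie the Yang--Mills theory of \cite{Thesis,YM}. We know of no
earlier proofs other than Grad's.

The harder part is the infinitesimal one, and within it the identity
$h^*\delta=\delta h^*$. In \cite{Grad} this identity is computed directly for
$p=1$. For general $p$, the connection is turned into a VB-subalgebroid of $TA$,
the Weil complex is replaced by the exterior cochains of \cite{CD}, and a
combinatorial argument matches the horizontal projections of the two models. We
replace these steps by one observation. If $\omega^1,\dots,\omega^r$ are the
components of $\omega=(\C,v)$ in a local frame of $\kk$, then Taylor's formula
gives
\[
W(A;\kk)=W(A;\kk)^\Hor\oplus\sum_a\omega^a\,W(A;\kk),
\]
and $h^*$ is the projection onto the first summand. That summand is a subcomplex
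because $\kk$ is a bundle of ideals, and the second is a subcomplex because
$\delta\omega=0$.

As in \cite{Grad}, it then remains to see that $h^*$ annihilates
$\dd^\nabla\delta-\delta\dd^\nabla$, a commutator which Grad identified with the
adjoint action of $\omega$. By the product rule, we only need to compute it on
sections of $\kk$. This removes the commutator formula in arbitrary degree, the
passage to action algebroids used to prove it, and the coupling equations of
\cite{FM}.

For groupoids, the point is that $\Ad$ is parallel along horizontal curves. In
\cite{Grad} this is reached through local bisections and a comparison of left-
and right-invariant frames. We express $\nabla$ through the exponential map, after
which it follows by conjugation.

The tools we use are not new. The relation between $\nabla$ and the exponential
map appears in \cite[\S2.3]{FM}, and for groupoid extensions in \cite{LSX}. The
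product and the contraction operators on the Weil complex are standard
\cite{AC,LM}; see \cite{Vit} for a graded-geometric treatment with coefficients.
The Taylor series in Proposition \ref{prop:split} is the Dixmier map from the
theory of locally nilpotent derivations \cite[Chapter 1]{Fr}. It is the
commuting-variable analogue of the horizontal projection of a
$\mathfrak g$-differential algebra with a connection \cite{GS}.

\subsubsection*{Outline of the paper}
Groupoids are treated in \S\ref{sec:global} and algebroids in \S\ref{sec:inf};
the two sections are independent. Sign conventions for the Weil algebra vary, so
Appendix \ref{app} checks its standard rules in the convention of \cite{Grad}. We
take definitions from \cite{Grad}, but use none of its results.

\section*{Preliminaries}

For a Lie groupoid $G\rightrightarrows M$ with unit map $u$ and multiplication
$m$, the product $g_1g_2$ is defined when $s(g_1)=t(g_2)$. Its algebroid is
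$A=\ker\dd t|_M$, with anchor $\rho=\dd s$, and $\alpha^L$ is the left-invariant
vector field of $\alpha\in\Gamma(A)$. A \emph{bundle of ideals} of $G$ is a vector
subbundle $\kk\subset A$ which lies in $\ker\rho$ and is preserved by all the maps
$\Ad_g$. A bundle of ideals of a Lie algebroid $A$ is a vector subbundle which
lies in $\ker\rho$ and satisfies $[\Gamma(A),\Gamma(\kk)]\subset\Gamma(\kk)$. It
is a representation of $A$, with $\nabla^A_\alpha\xi=[\alpha,\xi]$.

For any representation $(V,\nabla^A)$ of $A$, the Lie algebra $\Gamma(A)$ acts on
$\Omega(M;V)$ by
\[
(\Lie_\alpha\gamma)(X_1,\dots,X_q)=\nabla^A_\alpha\big(\gamma(X_1,\dots,X_q)\big)
-\sum_n\gamma(X_1,\dots,[\rho\alpha,X_n],\dots,X_q).
\]
An upper index $a$ always denotes a component in a local frame $e_1,\dots,e_r$ of
$\kk$.

\section{The Bott--Shulman--Stasheff complex of a bundle of ideals}
\label{sec:global}

\subsection{Multiplicative connections}
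Let $\kk$ be a bundle of ideals of $G$. The space $\Omega^{p,q}(G;\kk)$ consists
of the $q$-forms on $G^{(p)}$ with values in the pullback of $\kk$ along
$(g_1,\dots,g_p)\mapsto s(g_p)$; for $p=0$ it is $\Omega^q(M;\kk)$. The
differential is
\begin{equation}\label{eq:deltaG}
\delta=\sum_{n=0}^p(-1)^nf_n^*+(-1)^{p+1}\Phi f_{p+1}^*,
\qquad \Phi_{(g_1,\dots,g_{p+1})}=\Ad_{g_{p+1}}^{-1}.
\end{equation}
Here $f_n\colon G^{(p+1)}\to G^{(p)}$ are the face maps: $f_0$ drops the first
arrow, $f_{p+1}$ drops the last, and the others multiply adjacent arrows. For
$p=0$ we have $f_0=s$ and $f_1=t$.

A \emph{multiplicative Ehresmann connection} is a form
$\omega\in\Omega^1(G;s^*\kk)$ with $\omega|_\kk=\id$ and
\begin{equation}\label{eq:mult}
\omega(\dd m(X_1,X_2))=\Ad_{g_2}^{-1}\omega(X_1)+\omega(X_2),
\qquad (X_1,X_2)\in T_{(g_1,g_2)}G^{(2)}.
\end{equation}
By \eqref{eq:mult}, the \emph{horizontal} distribution $E=\ker\omega$ contains
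$\dd u(TM)$ and is closed under products and inverses in $TG$. Also
$\omega(\dd L_g\xi)=\xi$ for $\xi\in\kk_{s(g)}$, so $TG=E\oplus K$ with
$K_g=\dd L_g(\kk_{s(g)})$. The distribution $K$ lies in
$\ker\dd s\cap\ker\dd t$, and it is closed under products because $\kk$ is
$\Ad$-invariant. Hence the projection $h\colon TG\to E$ is a groupoid morphism
over $\id_{TM}$. It therefore acts componentwise on each $TG^{(p)}$ and commutes
with the maps $\dd f_n$. Writing $h^*$ for precomposition of forms with $h$ (the
identity if $p=0$), we get
\begin{equation}\label{eq:faces}
h^*f_n^*=f_n^*h^*.
\end{equation}

\subsection{The induced linear connection}
The linear connection on $\kk$ used in \cite{Grad} is
\begin{equation}\label{eq:nabla}
\nabla_X\xi=\omega([Y,\xi^L])|_M,
\end{equation}
where $Y$ is a horizontal vector field that is $s$-related to $X$. Let
$\exp\colon\kk\to G$ be the exponential map of the isotropy groups. It is smooth,
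since $\exp(\eps\xi)$ solves the equation $\partial_\eps g=\dd L_g\xi$, which
depends smoothly on $\xi$.

\begin{lemma}\label{lem:exp}
Formula \eqref{eq:nabla} defines a linear connection, independent of the choice
of $Y$. The covariant derivative of a curve $\xi(\lambda)$ in $\kk$ is
\begin{equation}\label{eq:exp}
\frac{\nabla\xi}{\dd\lambda}
=\partial_\eps\big|_{\eps=0}\,\omega\big(\partial_\lambda\exp(\eps\xi(\lambda))\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $x(\lambda)$ be the base curve, and call the right-hand side of
\eqref{eq:exp} $\xi'$. The derivative in $\eps$ is taken in the fixed vector space
$\kk_{x(\lambda)}$. Take any horizontal curve $g(\lambda)$ with $s\circ g=x$, and
put $F(\eps,\lambda)=g(\lambda)\exp(\eps\xi(\lambda))$. By \eqref{eq:mult},
\[
\omega(\partial_\lambda F)=\omega(\partial_\lambda\exp(\eps\xi)),\qquad
\omega(\partial_\eps F)=\xi.
\]
At $\eps=0$, the identity
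$\dd\omega^a(\partial_\eps F,\partial_\lambda F)
=\partial_\eps\omega^a(\partial_\lambda F)-\partial_\lambda\omega^a(\partial_\eps F)$
thus reads
\[
(\xi')^a=\dot\xi^a+\dd\omega^a(\dd L_g\xi,\dot g).
\]
The choice $g=u\circ x$ shows that $\xi\mapsto\xi'$ is the covariant derivative of
a linear connection, with connection matrix $u^*\iota_{e_b^L}\dd\omega^a$. Next
let $\xi$ be a section, and choose for $g$ an integral curve of $Y$ starting at a
unit. Since $\omega^a(Y)=0$, the right-hand side becomes
$Y(\omega^a(\xi^L))+\dd\omega^a(\xi^L,Y)=\omega^a([Y,\xi^L])$. So this connection
is given by \eqref{eq:nabla} for every $Y$.
\end{proof}

\begin{lemma}\label{lem:Ad}
The covariant derivative of the bundle isomorphism $\Ad\colon s^*\kk\to t^*\kk$,
with respect to the pullbacks of $\nabla$, vanishes on $E$.
\end{lemma}

\begin{proof}
Every vector in $E$ is tangent to a horizontal curve $g(\lambda)$. Let
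$\xi(\lambda)$ be a curve in $\kk$ over $s\circ g$. Then
$\exp(\eps\Ad_g\xi)=g\exp(\eps\xi)g^{-1}$. Both $g$ and $g^{-1}$ are horizontal,
so \eqref{eq:mult} gives
\[
\omega\big(\partial_\lambda\exp(\eps\Ad_g\xi)\big)
=\Ad_g\,\omega\big(\partial_\lambda\exp(\eps\xi)\big).
\]
Differentiating at $\eps=0$ and using \eqref{eq:exp}, we obtain
$\frac{\nabla}{\dd\lambda}(\Ad_g\xi)=\Ad_g\frac{\nabla\xi}{\dd\lambda}$.
\end{proof}

\subsection{The horizontal derivative}
On $\Omega^{p,q}(G;\kk)$, let $\dd^\nabla$ be the exterior covariant derivative of
the pullback connection, and put $\D^\omega=h^*\dd^\nabla$.

\begin{theorem}\label{thm:global}
For every multiplicative Ehresmann connection $\omega$ and all $p,q\geq0$, we have
$\delta\D^\omega=\D^\omega\delta$ on $\Omega^{p,q}(G;\kk)$. In particular,
$\D^\omega$ preserves multiplicative forms.
\end{theorem}

\begin{proof}
We show that $\D^\omega$ commutes with each term of \eqref{eq:deltaG}. Every
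pullback $f_n^*$ intertwines the exterior covariant derivatives of the pullback
connections, and commutes with $h^*$ by \eqref{eq:faces}. This leaves the bundle
map $\Phi$. It is the pullback of $\Ad^{-1}$ along the projection to the last
arrow, so $h^*(\nabla\Phi)=0$ by Lemma \ref{lem:Ad}. Hence
\[
h^*\dd^\nabla(\Phi\eta)=h^*(\nabla\Phi)\wedge h^*\eta+\Phi\,h^*\dd^\nabla\eta
=\Phi\,h^*\dd^\nabla\eta.\qedhere
\]
\end{proof}

\section{The Weil complex of a bundle of ideals}
\label{sec:inf}

\subsection{Weil cochains and their product}
This subsection recalls standard material. Let $V$ be a representation of a Lie
algebroid $A$, and let $\nabla$ be any linear connection on $V$. By a
\emph{sequence} of bidegree $(p,q)$ we mean a tuple $c=(c_0,\dots,c_p)$ of
$\mathbb R$-multilinear maps
\[
c_k(\alpha_1,\dots,\alpha_{p-k}\,|\,\beta_1,\dots,\beta_k)\in\Omega^{q-k}(M;V),
\qquad\alpha_n,\beta_n\in\Gamma(A),
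\]
alternating in the $\alpha$'s and symmetric in the $\beta$'s. We call $p$ its
\emph{level}. It is a \emph{Weil cochain}, written $c\in W^{p,q}(A;V)$, if it is
$C^\infty(M)$-linear in the $\beta$'s and
\begin{equation}\label{eq:leibniz}
c_k(f\alpha_1,\alpha_2,\dots|\,\ul\beta)
=fc_k(\alpha_1,\alpha_2,\dots|\,\ul\beta)
+\dd f\wedge c_{k+1}(\alpha_2,\dots|\,\alpha_1,\ul\beta).
\end{equation}
The differential of the Weil complex \cite[\S4]{CD} and the exterior covariant
derivative of \cite{Grad} are
\begin{equation}\label{eq:deltaA}
(\delta c)_k=(-1)^k(\partial c_k-\kappa c_{k-1}),\qquad
(\dd^\nabla c)_k=(-1)^k(\dd_M c_k-\tau c_{k-1}).
\end{equation}
Here $\partial$ is the Koszul differential of the Lie algebra $\Gamma(A)$ in the
alternating arguments, where $\Gamma(A)$ acts on the values by $\Lie$ and on the
symmetric arguments by the bracket. The operator $\dd_M$ applies the usual
exterior covariant derivative to the values. Finally,
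\begin{align*}
(\kappa c_{k-1})(\ul\alpha\,|\,\ul\beta)
&=\sum_n\iota_{\rho\beta_n}c_{k-1}(\ul\alpha\,|\,\beta_1,\dots,\widehat{\beta_n},\dots,\beta_k),\\
(\tau c_{k-1})(\ul\alpha\,|\,\ul\beta)
&=\sum_n c_{k-1}(\beta_n,\ul\alpha\,|\,\beta_1,\dots,\widehat{\beta_n},\dots,\beta_k).
\end{align*}
When $V$ is the trivial line bundle with the trivial action and connection, we
speak of \emph{scalar} sequences and write $W(A)$ and $\dd$.

We use the sign rule in which exchanging objects of bidegrees $(p,q)$ and
$(p',q')$ costs $(-1)^{pp'+qq'}$. The \emph{contractions}
\[
(i_\alpha c)_k=(-1)^kc_k(\alpha,\cdot\,|\,\cdot),\qquad
(j_\beta c)_k=c_{k+1}(\cdot\,|\,\beta,\cdot)
\]
have bidegrees $(-1,0)$ and $(-1,-1)$. They vanish at level $0$, they
graded-commute with one another, and they recover the sequence:
\begin{equation}\label{eq:recover}
c_k(\ul\alpha\,|\,\ul\beta)
=i_{\alpha_{p-k}}\cdots i_{\alpha_1}\,j_{\beta_1}\cdots j_{\beta_k}c.
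\end{equation}
The \emph{product} of a scalar sequence $w$ of bidegree $(p,q)$ with a sequence
$c$ is
\begin{equation}\label{eq:product}
\begin{gathered}
wc=\sum_{k,l}(-1)^{(p+q)l}\,w_k\cup c_l,\\
(w_k\cup c_l)(\ul\alpha\,|\,\ul\beta)
=\sum\pm\, w_k(\ul\alpha'\,|\,\ul\beta')\wedge c_l(\ul\alpha''\,|\,\ul\beta'').
\end{gathered}
\end{equation}
The last sum runs over the shuffles $(\ul\alpha',\ul\alpha'')$ of $\ul\alpha$ and
$(\ul\beta',\ul\beta'')$ of $\ul\beta$, and $\pm$ is the sign of the first shuffle.

\begin{lemma}[cf.\ \cite{AC,CD}]\label{lem:rules}\leavevmode
\begin{enumerate}
\item[(i)] Scalar sequences form a graded-commutative algebra, and $V$-valued
sequences form a module over it. The operators $i_\alpha$, $j_\beta$, $\delta$ and
$\dd^\nabla$ are graded derivations.
\item[(ii)] The product and these four operators preserve Weil cochains.
\item[(iii)] On scalar sequences, $\delta\dd=\dd\delta$.
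\end{enumerate}
\end{lemma}

These rules involve neither ideals nor IM connections. They are checked in
Appendix \ref{app}.

\subsection{IM connections and the horizontal projection}
Let $\kk$ be a bundle of ideals of $A$. An \emph{IM connection} is a cochain
$\omega=(\C,v)\in W^{1,1}(A;\kk)$ with $\delta\omega=0$ and $v|_\kk=\id$. The
first two components of the equation $\delta\omega=0$ are
\begin{equation}\label{eq:IM}
\C[\alpha,\beta]=\Lie_\alpha(\C\beta)-\Lie_\beta(\C\alpha),\qquad
v[\alpha,\beta]=[\alpha,v\beta]-\iota_{\rho\beta}\C\alpha.
\end{equation}
By \eqref{eq:leibniz}, $\nabla\xi=\C\xi$ is a linear connection on $\kk$. Put
$h=\id-v\colon A\to A$.

Also by \eqref{eq:leibniz}, Weil cochains restrict to open subsets of $M$, and all
our operators commute with restriction. We may therefore assume that $\kk$ has a
global frame $e_1,\dots,e_r$. Then $\omega=\sum_a\omega^ae_a$, where
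$\omega^a=(\C^a,v^a)\in W^{1,1}(A)$.

A cochain $c\in W(A;V)$ is \emph{horizontal} if $j_\xi c=0$ for all
$\xi\in\Gamma(\kk)$. Written in the frame, the \emph{horizontal projection} of
\cite[Definition 4.6]{Grad} is
\begin{multline}\label{eq:h}
(h^*c)_k(\alpha_1,\dots,\alpha_n\,|\,\ul\beta)
=\sum_{l=0}^n(-1)^l\sum_{\sigma}\operatorname{sgn}(\sigma)\sum_{a_1,\dots,a_l}
\C^{a_1}(\alpha_{\sigma(1)})\wedge\dots\wedge\C^{a_l}(\alpha_{\sigma(l)})\\
\wedge c_{k+l}(\alpha_{\sigma(l+1)},\dots,\alpha_{\sigma(n)}\,|\,h\ul\beta,e_{a_1},\dots,e_{a_l}),
\end{multline}
where $n=p-k$ and $\sigma$ runs over the $(l,n-l)$-shuffles. The formula does not
depend on the frame, and it makes sense for any representation $V$. For now $h^*c$
is only a sequence; Proposition \ref{prop:split} shows that it is a Weil cochain.

\begin{lemma}\label{lem:mult}
For $w\in W(A)$ and $c\in W(A;V)$, we have $h^*(wc)=(h^*w)(h^*c)$.
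\end{lemma}

\begin{proof}
Consider the graded derivations
\[
\bar\imath_\alpha=i_\alpha-J_\alpha,\qquad \bar\jmath_\beta=j_{h\beta},
\qquad\text{where }J_\alpha=\sum_a\C^a(\alpha)\,j_{e_a}.
\]
Contractions graded-commute with one another and with multiplication by forms on
$M$, so these operators do too. In particular, the operators $i_\alpha$ and
$J_\alpha$, which have bidegree $(-1,0)$, all anticommute, and they commute with
forms. Formula \eqref{eq:h} is the expansion of
\begin{equation}\label{eq:hshort}
(h^*c)_k(\ul\alpha\,|\,\ul\beta)
=\bar\imath_{\alpha_n}\cdots\bar\imath_{\alpha_1}\,
\bar\jmath_{\beta_1}\cdots\bar\jmath_{\beta_k}c.
\end{equation}
Indeed, in each term of the expansion, moving the $J$'s to the right of the $i$'s
produces $\operatorname{sgn}(\sigma)$. Pulling the forms
$\C^{a_1}(\alpha_{\sigma(1)}),\dots,\C^{a_l}(\alpha_{\sigma(l)})$ out to the left,
in this order, produces no further sign.

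Comparing \eqref{eq:hshort} with \eqref{eq:recover} gives
$i_\alpha h^*=h^*\bar\imath_\alpha$ and $j_\beta h^*=h^*\bar\jmath_\beta$. We now
use induction on the level of $wc$. At level $0$, $h^*$ is the identity. At
positive level, with $w$ of level $p$,
\[
i_\alpha h^*(wc)=h^*\big((\bar\imath_\alpha w)c+(-1)^pw\,\bar\imath_\alpha c\big)
=(i_\alpha h^*w)(h^*c)+(-1)^p(h^*w)(i_\alpha h^*c),
\]
which is $i_\alpha\big((h^*w)(h^*c)\big)$. The same argument applies to $j_\beta$,
and \eqref{eq:recover} completes the induction.
\end{proof}

\begin{proposition}\label{prop:split}
Let $\mathcal I=\sum_a\omega^a\,W(A;V)$. Then
\[
W(A;V)=W(A;V)^\Hor\oplus\mathcal I,
\]
the map $h^*$ is the projection onto the first summand, and $\delta$ preserves
both summands. Consequently $h^*\delta=\delta h^*$.
\end{proposition}

\begin{proof}
By \eqref{eq:h}, $h^*$ fixes horizontal cochains, and
$h^*\omega=(\C-v\circ\C,\,v\circ h)=0$. So $h^*\omega^a=0$, and $h^*$ vanishes on
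$\mathcal I$ by Lemma \ref{lem:mult}. For the first two claims, it remains to show
that every cochain is horizontal modulo $\mathcal I$. Put
\[
\pi_a=\sum_{n\ge0}\frac{(-\omega^a)^n}{n!}\,j_{e_a}^n.
\]
The sum is finite on each cochain, because $j_{e_a}$ lowers the level. Since
$v|_\kk=\id$, the commutator of $j_{e_b}$ with multiplication by $\omega^a$ is $1$
if $a=b$ and $0$ otherwise. Hence the series for $j_{e_a}\pi_a$ telescopes to
zero, while $j_{e_b}$ commutes with $\pi_a$ for $b\ne a$. Thus
$\pi_1\cdots\pi_rc$ is horizontal, and it is congruent to $c$ modulo $\mathcal I$.

Next let $c$ be horizontal and $\xi\in\Gamma(\kk)$. By \eqref{eq:deltaA}, each term
of $(\delta c)_k(\ul\alpha\,|\,\xi,\dots)$ either contains $\iota_{\rho\xi}=0$, or
has one of the sections $\xi,[\alpha_n,\xi]\in\Gamma(\kk)$ in a symmetric argument
of $c$. So $\delta c$ is horizontal.

Finally, $\delta\omega=0$ says that
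$\sum_a(\delta\omega^a)e_a=\sum_b\omega^b\,\delta e_b$. Therefore
$\delta\omega^a\in\sum_b\omega^bW(A)$, and
$\delta(\omega^ac)=(\delta\omega^a)c-\omega^a\delta c\in\mathcal I$ for every $c$.
\end{proof}

\subsection{The horizontal derivative}
Take $V=\kk$ with the connection $\nabla=\C|_\kk$, and put
$\D^{(\C,v)}=h^*\dd^\nabla\colon W^{p,q}(A;\kk)\to W^{p,q+1}(A;\kk)^\Hor$.

\begin{theorem}\label{thm:inf}
For every IM connection $(\C,v)$ and all $p,q\ge0$, we have
$\delta\D^{(\C,v)}=\D^{(\C,v)}\delta$ on $W^{p,q}(A;\kk)$. In particular,
$\D^{(\C,v)}$ preserves IM forms.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:split}, it suffices to show that
$R=\dd^\nabla\delta-\delta\dd^\nabla$ takes values in $\mathcal I$. Every cochain
$c=\sum_ac^ae_a$ is a sum of products $w\xi$ with $w\in W^{p,q}(A)$ and
$\xi\in\Gamma(\kk)$. Parts (i) and (iii) of Lemma \ref{lem:rules} give
\[
R(w\xi)=(-1)^{p+q}\,w\,R\xi.
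\]
We compute $R\xi$ from \eqref{eq:deltaA}, applying the first equation of
\eqref{eq:IM} to the pair $(\alpha,\xi)$ and the second to $(\xi,\beta)$:
\begin{align*}
(R\xi)_0(\alpha)&=\C[\alpha,\xi]-\Lie_\alpha(\C\xi)
=-\Lie_\xi(\C\alpha)=[\C\alpha,\xi],\\
(R\xi)_1(\beta)&=[\beta,\xi]-\iota_{\rho\beta}\C\xi=[v\beta,\xi].
\end{align*}
That is, $R\xi=\sum_a\omega^a[e_a,\xi]$. Hence
$R(w\xi)=\sum_a\omega^aw\,[e_a,\xi]\in\mathcal I$.
\end{proof}

\appendix
\section{Signs in the Weil algebra}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:rules}]
Identify a term $c_k$ with the polynomial map
$\beta\mapsto\frac1{k!}c_k(\cdot\,|\,\beta,\dots,\beta)$. Let $I_\alpha$ insert
$\alpha$ as the first alternating argument. Then $\cup$ is the pointwise wedge
product of form-valued alternating maps, $\kappa=\iota_{\rho\beta}$,
$\tau=I_\beta$, and $j_\alpha$ is the derivative with respect to $\beta$ in the
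direction $\alpha$. If we write $\hat Pc_k=(-1)^kPc_k$, then
\[
i_\alpha=\hat I_\alpha,\qquad\delta=\hat\partial+\hat\kappa,\qquad
\dd^\nabla=\hat\dd_M+\hat\tau.
\]

(i) The product $\cup$ is associative, and for scalar sequences
\[
w_k\cup w'_l=(-1)^{(p-k)(p'-l)+(q-k)(q'-l)}\,w'_l\cup w_k.
\]
With the sign in \eqref{eq:product}, this gives associativity and
$ww'=(-1)^{pp'+qq'}w'w$. The operator $j_\alpha$ is an ordinary derivation of
$\cup$, so $j_\alpha(wc)=(j_\alpha w)c+(-1)^{p+q}w\,j_\alpha c$. The other
operators obey the usual rule
\[
P(w_k\cup c_l)=Pw_k\cup c_l+(-1)^{N-k}\,w_k\cup Pc_l,
\]
where $N=p$ for $P=I_\alpha,\partial,\tau$ and $N=q$ for $P=\dd_M,\kappa$. Each of
them changes the parity of $p+q$. Each adds $e$ symmetric arguments, where $e=1$
for $\kappa,\tau$ and $e=0$ otherwise. So \eqref{eq:product} gives
\[
\hat P(wc)=(\hat Pw)c+(-1)^{N+e(p+q)}\,w\,\hat Pc.
\]
The sign is $(-1)^p$ for $I_\alpha,\partial,\kappa$ and $(-1)^q$ for $\dd_M,\tau$,
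as required.

(ii) For $\delta$, this is part of the construction of the Weil complex in
\cite[\S4]{CD}. For the rest, note that Weil cochains are the sequences
annihilated by all the derivations
\[
\ell=i_{f\alpha}-fi_\alpha-\dd f\,j_\alpha,\qquad \ell'=j_{f\alpha}-fj_\alpha.
\]
So they are closed under products, and also under contractions, which
graded-commute with $\ell$ and $\ell'$. The definitions give
$i_\alpha\dd^\nabla=\dd^\nabla i_\alpha$ and
$j_\alpha\dd^\nabla+\dd^\nabla j_\alpha=i_\alpha$. Hence
$\ell\,\dd^\nabla=\dd^\nabla\ell$ and $\ell'\dd^\nabla+\dd^\nabla\ell'=\ell$, so
$\dd^\nabla$ preserves Weil cochains as well.

(iii) On a scalar term $c=c_k$ we have
\[
\delta\dd c=(\partial+\kappa)(\dd_M-\tau)c,\qquad
\dd\delta c=(\dd_M+\tau)(\partial-\kappa)c.
\]
Since $\partial\dd_M=\dd_M\partial$, $\kappa\tau=\tau\kappa$ and
$\kappa\dd_M+\dd_M\kappa=\Lie_\beta$, we must show that
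$\partial\tau+\tau\partial=\Lie_\beta$, where $\Lie_\beta$ acts on the values only.
Write $\partial=\partial'+\partial''$, where $\partial'$ is the Koszul differential
at fixed $\beta$ and
\[
(\partial''c)(\alpha_0,\alpha_1,\dots)
=-\sum_n(-1)^n(j_{[\alpha_n,\beta]}c)(\alpha_0,\dots,\widehat{\alpha_n},\dots).
\]
Put $(Sc)(\ul\alpha)=\sum_nc(\dots,[\beta,\alpha_n],\dots)$. Cartan's formula for
Lie algebra cochains gives $\partial'\tau+\tau\partial'=\Lie_\beta-S$. From
$j_\alpha\tau=\tau j_\alpha+I_\alpha$ and $[\beta,\beta]=0$ we get
$\partial''\tau+\tau\partial''=S$. Adding the two identities finishes the proof.
\end{proof}

\end{document}
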